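\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Enc}{\mathcal{E}}
\newcommand{\Dec}{\mathcal{D}}

\title{An Elementary Proof that Axiom A Systems\\ Are Not Robustly Turing-Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cotler and Rezchikov proved that an Axiom A diffeomorphism of a compact manifold cannot robustly simulate a universal Turing machine. Their argument rests on the spectral decomposition and on stable manifold theory. We give a short proof directly from the definition of hyperbolicity, using a first-order Taylor expansion, the minimum of a continuous function on a compact set, and the pigeonhole principle. The proof allows arbitrary slowdowns and does not use the density of periodic points. It also covers noncompact manifolds when each configuration is encoded by a compact set, and an example on $\R^3$ shows that this condition cannot be dropped.
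\end{abstract}

\section{Introduction}

\subsection{Motivation and overview}

Which smooth dynamical systems can act as computers? Cotler and Rezchikov \cite{CR} made this question precise with the notion of a \emph{computational dynamical system}, or CDS. Each configuration $s$ of a Turing machine $\T$ is represented by a region $C_s$ of a manifold $M$, which we call its \emph{cell}, and a map $f:M\to M$ must carry $C_s$ into $C_{\T(s)}$ after a prescribed number of iterations. The simulation is \emph{robust} if each cell is the closure of a nonempty open set, so that an input need only be prepared to finite precision.

Robust universal computation is possible in this model. The central obstruction found in \cite{CR} is that it is impossible for Axiom A diffeomorphisms, a class containing the Anosov and the structurally stable diffeomorphisms of closed manifolds. The proof given there draws on much of the structure theory of these systems:
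\begin{itemize}
\item the spectral decomposition of the nonwandering set into finitely many mixing pieces;
\item the fact that an orbit converging to a piece is asymptotic to a single orbit in that piece;
\item the existence of global stable manifolds and their continuous dependence on the base point.
\end{itemize}

We show that none of this is needed. A universal machine has infinitely many periodic configurations, and the cell of each contains an open set that returns to it forever. By the pigeonhole principle, orbits belonging to two different cells come close to each other. We jump from one orbit to the other and then repair the jump by minimizing an explicit cost. The result is a true orbit that ends near the second cell at a time when it must be in the first.

\subsection{Our results}

We prove the following theorem. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{Cotler--Rezchikov \cite[Section 4.2]{CR}}]\label{thm:main}
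Let $f$ be a $C^1$ Axiom A diffeomorphism of a compact manifold $M$. Then $f$ belongs to no robust CDS $(f,\Enc,\Dec,\tau,\T)$ with $\T$ universal, whatever the slowdown $\tau$ and the complexity of $\Enc$ and $\Dec$. The same holds for noncompact $M$ if the cells are required to be compact.
\end{theorem}

\begin{remark}
Section 4.2 of \cite{CR} states and proves the theorem for compact $M$. The introduction of \cite{CR} also asserts it for noncompact $M$, assuming only that the nonwandering set is compact. That assertion is false without a further hypothesis, because a computation can run off to infinity. Appendix~\ref{app:example} gives a counterexample.
\end{remark}

The dynamical content of Theorem~\ref{thm:main} is a finiteness statement about the following sets.

\begin{definition}[Memory]
A compact set $C\subset M$ is a \textbf{memory} of $f$ if there is a nonempty open set $U\subset M$ such that $f^t(U)\subset C$ for infinitely many $t\ge0$.
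\end{definition}

\begin{theorem}\label{thm:memory}
Let $f$ be a $C^1$ diffeomorphism whose nonwandering set is compact and hyperbolic. There is an integer $N=N(f)$ such that every family of pairwise disjoint memories of $f$ has at most $N$ members.
\end{theorem}

\noindent Theorem~\ref{thm:memory} also yields the two refinements obtained in \cite{CR}: the obstruction to large identity sub-machines (Corollary~\ref{cor:periodic}) and the bound by the number of mixing pieces (Remark~\ref{rk:sharp}).

\section{Related work}

\paragraph{Obstructions to universality.}
The framework and the theorem are due to Cotler and Rezchikov \cite{CR}, whose proof is the only earlier one that we know. The strategy of counting periodic configurations, their interpretation as memory, and the argument for Lemma~\ref{lem:machine} are also theirs. What we replace is the dynamical part of their proof. Under other definitions of universality, Delvenne, K\r{u}rka and Blondel \cite{DKB} identified shadowing as an obstruction for symbolic systems, and Rojas and Yampolsky \cite{RY} showed that universality is atypical in the logistic family.

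\paragraph{Hyperbolic dynamics.}
Combining a local connection between nearby orbits with compactness is the classical route to finiteness in the spectral decomposition \cite{Smale,Bowen}. Newhouse \cite{Newhouse} showed that much of that theory survives without assuming density of periodic points. We apply the same principle directly to the cells, and only to finite orbit segments.

\paragraph{Shadowing.}
The statement of Lemma~\ref{lem:glue} is not new. It is a one-jump case of the shadowing lemma of Anosov and Bowen, with exponential estimates; see \cite{Bowen,Pilyugin,STY} for general results of this kind. The usual proofs go through stable manifolds, graph transforms, or a fixed point theorem in a space of sequences. The point $r$ of Lemma~\ref{lem:split} is a linearization of the classical bracket of two nearby points, and the relation between brackets and shadowing is studied abstractly by Artigue \cite{Artigue}. The penalty term in our cost is borrowed from Ekeland's variational principle \cite{Ekeland}. We have not seen the resulting minimization proof elsewhere.

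\section{Preliminaries}\label{sec:prelim}

\subsection{Simulation and CDSs}

We view a machine as a map $\T:S\to S$ on its set of configurations. The definitions below are those of \cite[Section 3.1]{CR}, with the requirements that we do not use left out. Leaving them out only strengthens Theorem~\ref{thm:main}.

\begin{definition}[Robust CDS]
Let $\Enc:S\to M$ be a map, let $\Dec:M\rightharpoonup S$ be a partial map, and let $\tau$ be a nonnegative integer-valued function on the domain of $\Dec$. The \textbf{cells} are the pairwise disjoint sets $C_s=\Dec^{-1}(s)$. The tuple $(f,\Enc,\Dec,\tau,\T)$ is a \textbf{robust CDS} if for every $s\in S$:
\begin{enumerate}
\item $C_s$ is the closure of its interior, and this interior contains $\Enc(s)$;
\item $\tau$ is constant on each connected component of $C_s$;
\item $f^{\tau(x)}(x)\in C_{\T(s)}$ for all $x\in C_s$.
\end{enumerate}
\end{definition}

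\noindent In \cite{CR} the maps $\Enc$, $\Dec$ and $\tau$ must also be computed by time-bounded Blum--Shub--Smale machines with computable constants. This matters to us only in Appendix~\ref{app:example}.

\begin{definition}[Sub-machines and universality]
A machine $\T':S'\to S'$ is a \textbf{sub-machine} of $\T$ if there are a surjective partial map $\Dec':S\rightharpoonup S'$ with finite fibers and an integer-valued slowdown $\tau'\ge0$ such that
\[
\Dec'\bigl(\T^{\tau'(u)}(u)\bigr)=\T'\bigl(\Dec'(u)\bigr)
\]
for all $u$ in the domain of $\Dec'$. The machine $\T$ is \textbf{universal} if every Turing machine is a sub-machine of it.
\end{definition}

\noindent The decoders $\Dec'$ of \cite{CR} have finite fibers because they must erase their input within a time bounded in terms of the length of their output.

\begin{lemma}\label{lem:machine}
A universal machine has infinitely many periodic configurations that are not fixed. If the identity map on $n$ points is a sub-machine of $\T$ with $\tau'\ge1$, then $\T$ has at least $n$ periodic configurations.
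\end{lemma}

\begin{proof}
Let $O$ be a cycle of a sub-machine of $\T$. The map $\sigma(u)=\T^{\tau'(u)}(u)$ sends the finite nonempty set $(\Dec')^{-1}(O)$ into itself, so it has a periodic point $u$ there. If $\tau'(u)\ge1$, then $u$ is periodic for $\T$. Different cycles give different points $u$, which proves the second claim.

If $|O|\ge2$, then $\sigma(u)\ne u$, which forces both $\tau'(u)\ge1$ and $\T(u)\ne u$. For the first claim, apply this to a machine that alternates between two states without moving its head. It has infinitely many cycles of length two.
\end{proof}

\subsection{Hyperbolicity}

Let $M$ be a smooth Riemannian manifold with distance $d$, truncated at $1$ if $M$ is disconnected, and let $f$ be a $C^1$ diffeomorphism of $M$. We take $M$ to have no boundary; Remark~\ref{rk:boundary} treats the other case. A point is \emph{nonwandering} if each of its neighborhoods $V$ meets $f^n(V)$ for infinitely many $n\ge0$. These points form a closed set $\Omega$ with $f(\Omega)=\Omega$, and $\Omega$ contains every subsequential limit of every forward orbit.

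\begin{definition}[Axiom A \cite{Smale}]
The set $\Omega$ is \textbf{hyperbolic} if there are a continuous $Df$-invariant splitting $TM|_\Omega=E^s\oplus E^u$ and constants $c>0$ and $0<\lambda<1$ such that
\[
\|Df^n|_{E^s}\|\le c\lambda^n,\qquad \|Df^{-n}|_{E^u}\|\le c\lambda^n\qquad(n\ge0).
\]
The map $f$ is \textbf{Axiom A} if $\Omega$ is compact and hyperbolic and is the closure of the periodic points.
\end{definition}

\begin{lemma}\label{lem:converge}
If $\Omega$ is compact and the forward orbit of $x$ has a convergent subsequence, then $d(f^nx,\Omega)\to0$.
\end{lemma}

\begin{proof}
Let $V$ be an open neighborhood of $\Omega$ with compact closure. The orbit visits $V$ infinitely often. If it also left $V$ infinitely often, the points $f^nx\in V$ with $f^{n+1}x\notin V$ would accumulate at some $\omega\in\Omega$ with $f(\omega)\notin V$. This contradicts $f(\Omega)=\Omega$.
\end{proof}

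\section{Non-universality of Axiom A systems}\label{sec:proof}

Throughout this section $\Omega$ is compact and hyperbolic. Every memory meets $\Omega$, so in proving Theorem~\ref{thm:memory} we may assume $\Omega\neq\emptyset$. Write $v=v^s+v^u$ for the splitting of a tangent vector at a point of $\Omega$. By compactness there is $K\ge1$ with $|v^s|,|v^u|\le\frac K2|v|$ for all such $v$. Fix $m\geq 1$ with $c\lambda^mK\le\frac15$ and put $g=f^m$. Then
\begin{equation}\label{eq:linear}
|v^s|\le\tfrac K2|v|,\qquad |Dg^{-1}v^u|+|Dg\,v^s|\le\tfrac15|v|.
\end{equation}
This is all that we use of hyperbolicity.

\subsection{Gluing two orbit segments}

Suppose that a trajectory jumps from $p$ to a nearby point $q$. We can make the unstable part of the jump one step earlier and the stable part one step later. Both parts then become much smaller.

\begin{lemma}[Splitting a jump]\label{lem:split}
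There is $\rho>0$ such that for all $\omega\in\Omega$ and $p,q\in B(\omega,\rho)$, some $r\in M$ satisfies
\[
d(q,r)\le K\,d(p,q),\qquad d(g^{-1}p,g^{-1}r)+d(gr,gq)\le\tfrac14\,d(p,q).
\]
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega$ and use normal coordinates at $g^{-1}\omega$, $\omega$ and $g\omega$. For $p,q$ near $\omega$, let $v=q-p\in T_\omega M$ and put
\[
r=p+v^u=q-v^s.
\]
Since $g$ and $g^{-1}$ are $C^1$, as $p,q\to\omega$ we have
\begin{align*}
d(p,q)&=|v|+o(|v|), & d(g^{-1}p,g^{-1}r)&=|D(g^{-1})_\omega v^u|+o(|v|),\\
d(q,r)&=|v^s|+o(|v|), & d(gr,gq)&=|Dg_\omega v^s|+o(|v|).
\end{align*}
By \eqref{eq:linear}, both inequalities hold for all $p,q$ in some open neighborhood $V_\omega$ of $\omega$. Since $\Omega$ is compact, there is $\rho>0$ such that every $\rho$-ball centered in $\Omega$ lies in one of the sets $V_\omega$.
\end{proof}

Shrink $\rho$ so that the $\rho$-neighborhood of $\Omega$ has compact closure, and set
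\[
\delta=\frac{\rho}{4K+2}.
\]
We now charge for jumps, at a price that doubles with each step away from the time of the original jump. Splitting a jump always lowers the bill. A cheapest trajectory can therefore jump only at its two ends, where the price forces the jumps to be tiny.

\begin{lemma}[Gluing]\label{lem:glue}
Let $a,b\ge1$ and $x,z\in M$. Suppose that the points $x,gx,\dots,g^ax$ and $g^{-b}z,\dots,g^{-1}z,z$ are all at distance less than $\delta$ from $\Omega$, and that $d(g^ax,g^{-b}z)<\delta$. Then some $y\in M$ satisfies
\[
d(y,x)\le2^{-a}\delta,\qquad d(g^{a+b}y,z)\le2^{-b}\delta.
\]
\end{lemma}

\begin{proof}
Let $t=a+b$, and put $w_k=g^kx$ for $-1\le k<a$ and $w_k=g^{k-t}z$ for $a\le k\le t$. Consider all sequences $\mathbf y=(y_{-1},\dots,y_t)$ in $M$ with the same endpoints $y_{-1}=g^{-1}x$ and $y_t=z$. Define the jumps of $\mathbf y$ by $e_k=d(gy_{k-1},y_k)$ for $0\le k\le t$, and its cost by
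\[
\Phi(\mathbf y)=\sum_{k=0}^t2^{|k-a|}e_k+\frac1{4K}\max_k d(y_k,w_k).
\]
The sequence $\mathbf w$ jumps only at $k=a$, so $\Phi(\mathbf w)<\delta$. If $\Phi(\mathbf y)\le\delta$, then $d(y_k,w_k)\le4K\delta$ and $e_k\le\delta$ for $0\le k\le t$, so $y_k$ and $gy_{k-1}$ lie in a common $\rho$-ball centered in $\Omega$. In particular, the set $\{\Phi\le\delta\}$ is nonempty and compact, and $\Phi$ attains its minimum at some $\mathbf y$ in this set.

Suppose that this minimizer has $e=e_k>0$ for some $0<k<t$. Apply Lemma~\ref{lem:split} to $p=gy_{k-1}$ and $q=y_k$, and replace the pair $(y_{k-1},y_k)$ by $(g^{-1}r,r)$. The endpoints do not change, no point moves by more than $Ke$, and $e_k$ becomes zero. By the triangle inequality, $e_{k-1}$ grows by at most $d(g^{-1}p,g^{-1}r)$ and $e_{k+1}$ grows by at most $d(gr,gq)$, and these two amounts total at most $e/4$. The other jumps are unchanged. With $W=2^{|k-a|}\ge1$, the change in $\Phi$ is therefore at most
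\[
-We+2W\cdot\frac e4+\frac e4<0,
\]
contradicting minimality.

Hence $y_k=g^ky_0$ for $0\le k<t$, and the two remaining jumps are $e_0=d(x,y_0)$ and $e_t=d(g^ty_0,z)$. Since $2^ae_0+2^be_t\le\Phi(\mathbf y)\le\delta$, we can take $y=y_0$.
\end{proof}

\subsection{Counting memories}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
We first show that each memory $C$ contains a point $p\in\Omega$ such that, for all $z\in\Omega$ and $b\ge1$,
\begin{equation}\label{eq:key}
d(g^{-b}p,g^{-b}z)<\delta\quad\Longrightarrow\quad d(z,C)\le2^{-b}\delta.
\end{equation}
Take $U$ as in the definition of a memory, and take $x\in U$. Infinitely many of the times $t$ with $f^t(U)\subset C$ have the same residue modulo $m$, and $d(f^nx,\Omega)\to0$ by Lemma~\ref{lem:converge}. After replacing $U$ and $x$ by their images under a suitable power of $f$, we may thus assume that
\[
I=\{t\ge0: g^t(U)\subset C\}\ \text{ is infinite},\qquad d(g^tx,\Omega)<\delta\ \text{ for all }t\ge0.
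\]
Let $p\in C\cap\Omega$ be a subsequential limit of $(g^tx)_{t\in I}$. If $d(g^{-b}p,g^{-b}z)<\delta$, then by continuity of $g^{-b}$ we have $d(g^{t-b}x,g^{-b}z)<\delta$ for arbitrarily large $t\in I$. Lemma~\ref{lem:glue} with $a=t-b$ gives a point $y$ with $d(y,x)\le2^{b-t}\delta$ and $d(g^ty,z)\le2^{-b}\delta$. For large $t$ the first bound puts $y$ in $U$, so $g^ty\in C$. This proves \eqref{eq:key}.

Now cover $\Omega$ by $N$ sets of diameter less than $\delta$. Suppose that $C_0,\dots,C_N$ are pairwise disjoint memories, with points $p_0,\dots,p_N$ as above. These sets are compact, so we can choose $b\geq 1$ with
\[
2^{-b}\delta<\min_{i\ne j}d(C_i,C_j).
\]
Two of the $N+1$ points $g^{-b}p_i\in\Omega$ lie in the same set of the cover, say those with indices $i\ne j$. Then \eqref{eq:key} gives $d(p_j,C_i)\le2^{-b}\delta$. This is impossible, since $p_j\in C_j$.
\end{proof}

\begin{corollary}\label{cor:periodic}
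Let $f$ and $N$ be as in Theorem~\ref{thm:memory}, and let $(f,\Enc,\Dec,\tau,\T)$ be a robust CDS with compact cells. Then $\T$ has at most $N$ periodic configurations that are not fixed. If $\tau\ge1$, then $\T$ has at most $N$ periodic configurations in all, so the identity on $n>N$ points is not a sub-machine of $\T$ with positive slowdown.
\end{corollary}

\begin{proof}
Let $s$ be a periodic configuration such that $\tau\ge1$ on the cells along its cycle. This condition is automatic if $\T(s)\ne s$, because different cells are disjoint. Let $U\subset C_s$ be nonempty, open and connected, and put $t_0=0$. If $f^{t_j}(U)\subset C_{\T^j(s)}$, then $\tau$ takes a single value $\ell\ge1$ on the connected set $f^{t_j}(U)$, and $t_{j+1}=t_j+\ell$ satisfies $f^{t_{j+1}}(U)\subset C_{\T^{j+1}(s)}$. Letting $j$ run over multiples of the period shows that $C_s$ is a memory. By Theorem~\ref{thm:memory} there are at most $N$ such $s$. The claim about sub-machines follows from Lemma~\ref{lem:machine}.
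\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cells of a robust CDS are closed, hence compact when $M$ is compact. By Corollary~\ref{cor:periodic}, only finitely many configurations of $\T$ are periodic but not fixed. By Lemma~\ref{lem:machine}, $\T$ is not universal.
\end{proof}

\begin{remark}[Zero slowdown]
Positivity of the slowdowns is implicit in the statement about identity sub-machines in \cite{CR}. With slowdown zero, the simulation condition for an identity machine holds trivially.
\end{remark}

\begin{remark}[Manifolds with boundary]\label{rk:boundary}
If $M$ has a boundary, attach an outer collar and extend $g$ near $\Omega$ to a $C^1$ diffeomorphism between neighborhoods of $\Omega$ in the enlarged manifold. Lemmas~\ref{lem:split} and~\ref{lem:glue} take place near $\Omega$, so they apply to this extension. Choose $U$ in the interior of $M$. The orbit used to prove \eqref{eq:key} starts in $U$, so it is an orbit of the original map, and the proof is unchanged.
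\end{remark}

\begin{remark}[The value of $N$]\label{rk:sharp}
For an Axiom A diffeomorphism of a closed manifold, the spectral decomposition \cite{Smale,Bowen} writes $\Omega$ as a finite disjoint union of compact pieces, each invariant and topologically mixing under some power of $f$. The proof in \cite{CR} bounds the number of cycles of $\T$ by the number of pieces. This bound also follows from \eqref{eq:key}. Let $P$ be the piece containing $p$, mixing under $f^\ell$, and let $V\subset P$ be nonempty and relatively open. For all large multiples $b$ of $\ell$, mixing and compactness show that $g^{-b}(V)$ meets every $\delta$-ball centered in $P$. Then \eqref{eq:key} gives $d(V,C)\le2^{-b}\delta$. As $V$ is arbitrary and $b$ is arbitrarily large, $P\subset C$. So every memory contains a whole piece.
\end{remark}

\section{Open problems}

The proof uses invertibility to move a jump backwards in time and to keep the images of $U$ open. Both steps can fail at a critical point.

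\begin{problem}
Does Theorem~\ref{thm:main} hold for non-invertible Axiom A maps with critical points in dimension at least two?
\end{problem}

Hyperbolicity enters only through Lemma~\ref{lem:split}, and the pigeonhole step needs the radius $\rho$ there to be uniform.

\begin{problem}
Under which forms of nonuniform hyperbolicity is every family of pairwise disjoint memories finite?
\end{problem}

\appendix

\section{A universal Axiom A system on $\R^3$}\label{app:example}

Here we show that the compactness hypothesis in Theorem~\ref{thm:main} cannot be removed. The example meets the complexity requirements of \cite{CR} as well.

\begin{proposition}
For every Turing machine $\T$ there is a robust CDS $(f,\Enc,\Dec,\tau,\T)$ with $\tau=1$ and with linear-time encoder and decoder, in which $f$ is a $C^\infty$ diffeomorphism of $\R^3$ whose nonwandering set is a single hyperbolic fixed point.
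\end{proposition}

\begin{proof}
Write configurations as nonempty words over the digits $1,\dots,B-1$, for a suitable base $B$, and let $n(s)\ge1$ be the integer with base-$B$ expansion $s$. The machines of \cite{CR} do not write blanks, so a step never shortens the word. Hence
\begin{equation}\label{eq:code}
n(s)+1\le B^{|s|}\le B^{|\T(s)|}\le B\,n(\T(s)).
\end{equation}
Choose smooth functions $\varphi,\chi:\R\to\R$ such that $\varphi(x)=n(\T(s))$ whenever $|x-n(s)|\le\frac14$, while $\chi(z)=0$ for $z\le\frac12$ and $\chi(z)=1$ for $z\ge1$. Define
\[
f(x,y,z)=\bigl(\chi(z)\varphi(x)+\kappa(x)y,\ x,\ 2z\bigr),\qquad \kappa(x)=\frac1{4B(1+x^2)}.
\]
This is a diffeomorphism, since one can solve smoothly for $z$, $x$ and $y$ in turn.

\emph{The simulation.} Put $\Enc(s)=(n(s),0,2)$ and
\[
C_s=\bigl\{(x,y,z): |x-n(s)|\le\tfrac14,\ |y|\le B\,n(s),\ z\ge1\bigr\}.
\]
These cells are disjoint, and each is the closure of its interior, which contains $\Enc(s)$. On $C_s$ we have $1+x^2\ge2x\ge n(s)$, so $|\kappa(x)y|\le\frac14$. We also have $|x|\le B\,n(\T(s))$ by \eqref{eq:code}. Thus $f(C_s)\subset C_{\T(s)}$. The encoder uses Horner's rule. The decoder reads off the base-$B$ digits of the integer part of $x+\frac14$, checks that they spell a configuration $s$, and tests the inequalities defining $C_s$. Each takes $O(|s|)$ arithmetic operations and comparisons, with rational constants.

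\emph{The nonwandering set.} Points with $z\ne0$ wander, since $z$ doubles at each step. An orbit segment that starts and ends in the slab $|z|<\frac12$ stays in it. There $f$ acts on $(x,y)$ by $h(x,y)=(\kappa(x)y,x)$. The map $h$ does not increase $\max(|x|,|y|)$, and $h^2$ multiplies it by at most $\frac14$. So every point $(x,y,0)\neq0$ wanders too, and $\Omega=\{0\}$. The eigenvalues of $Df_0$ are $\pm(4B)^{-1/2}$ and $2$, so this fixed point is hyperbolic.
\end{proof}

\end{document}
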